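\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\br}{\mathbf r}
\newcommand{\bk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{Exact crystalline and helical ground states of a spin-orbit coupled spin-2 Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine ground states of the full Gross-Pitaevskii energy of a uniform two-dimensional spin-orbit coupled spin-2 condensate with cyclic interaction. For axisymmetric coupling and two explicit ranges of interaction ratios, we prove that at every sufficiently small nonzero density the ground state is a perfect triangular or square crystal, unique up to rigid motions and a phase. No ansatz or fixed period is imposed on the competing states. For asymmetric coupling we find ground states in closed form, at every density, whenever $|v_y/v_x|\le1/\sqrt{12}$. This constant is optimal. For one ratio of the spin-dependent interactions we locate the transition out of the striped state exactly and show that it is continuous.
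\end{abstract}

\maketitle

\section{Introduction}

Laser fields can couple the spin of a neutral atom to its momentum \cite{lin}. When this spin-orbit (SO) coupling has the Rashba form, the lowest single-particle states fill a ring in momentum space, and collisions decide how a condensate occupies it. For spin-1/2 and spin-1 atoms they select a plane wave or a standing wave \cite{wang}.

Spin-2 atoms offer more. Xu, L\"u, and You \cite{xu} found numerically that cyclic interaction produces triangular and square patterns, which give way to stripes as the coupling becomes asymmetric. Later work related the lattices to helical textures \cite{kawakami}, classified them by symmetry \cite{xu2}, and found them in self-bound states \cite{kaur}. These studies use numerical minimization or superpositions of a few waves on the ring.

Even a complete minimization on the ring would not show that the ground state is a crystal. At nonzero density the condensate leaves the ring. Slow distortions, dislocations, and grain boundaries then compete with the periodic state, and all must be excluded uniformly in the system size. Lewin and Nam list the corresponding problem for nonlocal Gross-Pitaevskii (GP) energies as open \cite{lewin}. Planar crystallization has been proved for certain particle systems \cite{theil,muratov}, and recent preprints treat liquid drops and vortices in rotating condensates \cite{drop,vortex}. We know of no published result of this kind for the spin-2 model.

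Here we prove that both lattices of Ref.~\cite{xu} are exact ground states at nonzero density, and we solve the model at all densities for sufficiently asymmetric coupling. Bounding an energy by squares and divergences is an established method \cite{sos}, related to the positive-definite auxiliary functions of Ref.~\cite{cohn} and the calibrations of Ref.~\cite{muratov}. Comparison with a locally fitted lattice is in the spirit of Ref.~\cite{theil}.

\section{Our model}

We take the mean-field energy of Ref.~\cite{xu} without the trap. The SO term is $v_xp_xF_x+v_yp_yF_y$, and we set $\eta=v_y/v_x$, with $|\eta|\le1$. Lengths are measured in $\hbar/(2m|v_x|)$ and energies in $2mv_x^2$. After a constant shift of the single-particle energy, the energy per area is
\begin{align}
E[\psi]&=\langle\psi^\dagger L\psi+U(\psi)\rangle,\nonumber\\
L&=\bk^2+k_xF_x+\eta k_yF_y+1,\label{model}\\
U&=\alpha n^2+\beta|\mathbf F|^2+\gamma|\Theta|^2.\nonumber
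\end{align}
Here $\bk=-i\nabla$, $n=\psi^\dagger\psi$, $\mathbf F$ in $U$ is the spin density, and $\Theta=\sum_M(-1)^M\psi_M\psi_{-M}$. Brackets denote spatial averages. The couplings are $m/\hbar^2$ times $(\alpha',\beta',\gamma')$ of Ref.~\cite{xu}. All three are positive, which is the cyclic case.

A \emph{ground state} at density $\bar n$ minimizes $E$ among all fields with $\langle n\rangle=\bar n$ on all flat tori. The competitors may thus have any pattern in a box of any size and shape.

For $\eta=1$, $L$ vanishes on the waves $e^{i\bk\cdot\br}\zeta(z)$ with $z=k_x+ik_y$, $|z|=1$, and
\[
\zeta(z)=(z^{-2},-2z^{-1},\sqrt6,-2z,z^2)^T/4 .
\]
With $z_l=e^{2\pi il/N}$, define
\begin{equation}
\Psi_0=N^{-1/2}\sum_{l=0}^{N-1}z_l\,e^{i\bk_l\cdot\br}\zeta(z_l).\label{psi0}
\end{equation}
For $N=3$ and $4$ these are the triangular and square patterns, with the relative phases identified in Ref.~\cite{xu2}.

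The symmetry group $\mathcal G$ consists of translations, joint rotations of space and spin about the $z$ axis, and phases. The map $\mathcal C:\psi(x,y)\mapsto\psi^*(-x,y)$ is a further symmetry.

\section{Ground-state patterns}

\begin{theorem}\label{t1}
Let $\eta=1$. Take $N=3$ if
\begin{equation}
486\gamma>13\alpha+268\beta,\quad1192\beta\ge26\alpha+999\gamma,\label{T}
\end{equation}
and $N=4$ if
\begin{equation}
4\beta<\gamma\le16\beta.\label{S}
\end{equation}
There is $n_*(\alpha,\beta,\gamma)>0$ such that for every $0<\bar n<n_*$ a ground state exists and is unique up to $\mathcal G$. It is exactly periodic on a triangular ($N=3$) or square ($N=4$) lattice, and is invariant up to a phase under rotation by $2\pi/N$. As $\bar n\to0$, a suitable representative of $\psi/\sqrt{\bar n}$ tends locally to $\Psi_0$, and its principal wave number is $1+O(\bar n^2)$.
\end{theorem}

Region (\ref{T}) contains the ratios $\beta=\gamma=0.2\alpha$ of Fig.~5 of Ref.~\cite{xu}. Region (\ref{S}) contains the ratios $\gamma=10\beta=0.2\alpha$ of its Fig.~3. Parts (A)--(D) give the proof, and part (E) treats asymmetric coupling.

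\medskip
{\it (A) A local identity}\hskip 12pt
Write $\psi=(f_{-2},-2f_{-1},\sqrt6f_0,-2f_1,f_2)^T/4$, and let $S$ be the operator $k_x+ik_y$. Up to a divergence, $\psi^\dagger L\psi$ equals
\[
|D\psi|^2=\sum_{j=-2}^{1}\frac{\binom3{j+2}}{16}
\big(|f_{j+1}-Sf_j|^2+|f_j-S^\dagger f_{j+1}|^2\big).
\]
Let $X\psi$ consist of the four differences $f_{j+1}-Sf_j$ and of $f_{-2}-S^\dagger f_{-1}$. Then $\det X(\bk)=\pm(1-k^2)$. Also $D=\Lambda X$ for a constant-coefficient differential operator $\Lambda$, because
\begin{multline*}
f_j-S^\dagger f_{j+1}=(f_j-Sf_{j-1})+S(f_{j-1}-S^\dagger f_j)\\
-S^\dagger(f_{j+1}-Sf_j).
\end{multline*}
For $j>2$ put $f_j=S^{j-2}f_2$ and $f_{-j}=(S^\dagger)^{j-2}f_{-2}$.

We write $\simeq$ for equality up to a divergence and up to terms containing $X\psi$, its conjugate, or their derivatives. Modulo the latter terms, $S$ and $S^\dagger$ shift the index $j$ by $\pm1$.

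To a quartic form we assign a symbol $P$, by replacing $f_af_bf_c^*f_d^*$ with $z_1^az_2^bz_3^{-c}z_4^{-d}$ and symmetrizing in $1\leftrightarrow2$ and $3\leftrightarrow4$. For a rotation-invariant form, the forward and pair-scattering kernels (cf.\ Ref.~\cite{gopal}) are
\[
K(\theta)=2P(z,z';z,z'),\quad C(\theta)=P(z,-z;z',-z'),
\]
where $z/z'=e^{i\theta}$.

Two forms with the same $K$ and $C$ are equivalent under $\simeq$. Indeed, the difference of their symbols is a polynomial in $\sigma=z_1+z_2$, $\sigma'=z_3+z_4$, $(z_1z_2)^{\pm1}$, and $(z_3z_4)^{\pm1}$. On setting $\sigma'=\sigma$, it vanishes for $\sigma=0$ and for $z_1z_2=z_3z_4$. It is therefore a combination of $\sigma-\sigma'$ and $z_1^{-1}+z_2^{-1}-z_3^{-1}-z_4^{-1}$. Multiplying a symbol by these factors applies $S$ or $S^\dagger$ to the form, which gives a divergence.

Put $p=\cos^2(\theta/2)$, $q=1-p$, and $c=\cos\theta$. We use two kinds of squares, both built from
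\[
e^{i\mu(\theta_1+\theta_2)/2}A(\theta_1-\theta_2),\qquad W=A^2 .
\]
Here $A(\theta)$ is a real polynomial in $c$, multiplied by $1$ or $\sin\theta$ for even $\mu$, and by $\cos(\theta/2)$ or $\sin(\theta/2)$ for odd $\mu$.

First, let $G=\sum g_{ab}f_af_b^*$, where $\sum g_{ab}e^{i(a\theta_1-b\theta_2)}$ equals this function. Denote $|G|^2$ by $[\mu,W]_\pm$, the sign being $(-1)^\mu$ times the parity of $A$. Symmetrizing its symbol gives
\begin{align*}
K&=W(0)\cos\mu\theta+W(\theta),\\
C&=\pm[W(\theta)+W(\pi-\theta)]/2 .
\end{align*}
Second, for even $A$ take the pair form $2^{-1/2}\sum g_{ab}f_af_b$, where now $\sum g_{ab}e^{i(a\theta_1+b\theta_2)}$ equals the function. Let $\{\mu,W\}$ be the mean of its squared modulus over $\pm\mu$. Then
\[
K=W(\theta),\qquad C=W(\pi)\cos(\mu\theta)/2 .
\]

The overlaps of the spinors $\zeta(z)$ give $n^2\simeq[0,p^4]_+$, $F_z^2\simeq[0,4p^3q]_-$, $F_x^2+F_y^2\simeq[1,4p^3]_-$, and $|\Theta|^2\simeq\{0,2q^4\}$. The kernels of $U$ are thus
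\begin{align}
K={}&\alpha(1+p^4)+4\beta[c+p^3(1+q)]+2\gamma q^4,\nonumber\\
128C={}&35\alpha-180\beta+128\gamma\label{kern}\\
&+(28\alpha-80\beta)\cos2\theta+(\alpha+4\beta)\cos4\theta.\nonumber
\end{align}

For $N=3$, let $\nu=(1+2c)^2/9$. Comparing kernels with Eq.~(\ref{kern}) shows that
\begin{align}
U\simeq{}&a_0[0,\nu p^2]_++a_1[1,\nu p^3]_-+a_2[2,\nu p^2]_+\nonumber\\
&+(a_1+b_1)[1,\nu p^2q]_++a_3[0,\nu pq]_-\label{cert3}\\
&+b_1\{1,\nu pq^2\}+b_2\{2,\nu q^2\}+b_4\{4,\nu q^2\},\nonumber
\end{align}
where
\begin{align*}
a_0&=(385\alpha+28\beta+162\gamma)/384,\\
a_1&=(10\alpha+4792\beta-972\gamma)/1152,\\
a_2&=(-13\alpha-268\beta+486\gamma)/1152,\\
a_3&=(-26\alpha+1192\beta-999\gamma)/84,\\
b_1&=(607\alpha-3404\beta+9126\gamma)/672,\\
b_2&=(-373\alpha+31988\beta-21870\gamma)/8064,\\
b_4&=(1633\alpha-8804\beta+44550\gamma)/8064 .
\end{align*}
Condition (\ref{T}) says that $a_2>0$ and $a_3\ge0$. It implies $0.55\beta<\gamma<1.2\beta$, so $a_1,b_1,b_4>0$. Multiplying its second inequality by $26$ shows that $b_2>0$.

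For $N=4$, let $u=(16\beta-\gamma)/12\ge0$ and $v=(\gamma-4\beta)/12>0$. The same comparison gives
\begin{align}
U\simeq{}&(\alpha+u)[0,p^4]_++3u[2,p^4]_++24u[1,p^2q]_+\nonumber\\
&+\tfrac74v[0,p^2(1-3q)^2]_++\tfrac14v[2,p^2(1-3q)^2]_+\nonumber\\
&+2v[1,p^2q(8-51q+88q^2)]_++2v[1,c^2p]_-\nonumber\\
&+28v\{0,c^2q^2\}+44v\{1,c^2pq^2\}.\label{cert4}
\end{align}
The quadratic $8-51q+88q^2$ has negative discriminant, so its bracket stands for a sum of two squares. In this case we set $a_0=\alpha+u+7v/4$.

For $\mu=0$ we have $G\simeq A(0)n$, since the two symbols agree at $\theta_1=\theta_2$. Collect all the bilinear forms into a vector $R(\psi)$, subtracting $A(0)$ from each $G$ with $\mu=0$ and multiplying each entry by the square root of its weight. Then in both cases
\[
U-2a_0n+a_0\simeq|R|^2 .
\]

We now introduce a chemical potential $2a_0\eps^2$ and replace $\psi$ by $\eps\psi$. Up to a divergence, the rescaled energy density $\eps^{-2}\psi^\dagger L\psi+U-2a_0n+a_0$ equals
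\begin{equation}
\cE(\psi)=\eps^{-2}|D\psi|^2+2\,\mathrm{Re}\,T(\psi)^\dagger X\psi+|R(\psi)|^2.\label{local}
\end{equation}
Here $T$ is a polynomial of degree at most three in $\psi$, $\psi^*$, and their derivatives, independent of $\eps$. It is obtained by integrating by parts in the terms dropped by $\simeq$. Averaging $T$ over rotations, phases, and $\mathcal C$ makes $\cE$ invariant under all the symmetries. Equation (\ref{local}) holds for arbitrary smooth fields, on or off the ring.

\medskip
{\it (B) Local rigidity}\hskip 12pt
Let $\cM_0=\mathcal G\Psi_0$. Its elements satisfy $D\psi=0$ and $R=0$. To see the latter, note that products of a wave with itself give $A(0)N^{-1}\sum_lz_l^\mu$ in $G$ and zero in the pair forms. For $N=3$, all other products are removed by $\nu(2\pi/3)=0$. For $N=4$, they are removed by the factors $p$ and $c$, or they cancel in pairs because the amplitudes $c_l$ of the four waves obey $c_0c_2=-c_1c_3$.

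\begin{lemma}\label{rigid}
If $D\psi=0$ and $R(\psi)=0$ on a disk, then $\psi$ agrees there with an element of $\cM_0$. If $\phi\in\cM_0$, and $Dh=0$ and $R'(\phi)h=0$ on a disk, then $h$ is tangent to $\cM_0$ at $\phi$.
\end{lemma}

{\it Proof.} The $f_j$ solve the Helmholtz equation, so they are analytic. None vanishes identically, because $R(0)\ne0$ and $S,S^\dagger$ act as inverse shifts. Put
\[
\Omega_j=f_jf_{j+N+1}-f_{j+1}f_{j+N}.
\]
Its symbol is proportional to $(z_1z_2)^j(z_1-z_2)(z_1^N-z_2^N)$. Hence $R$ contains multiples of $\Omega_j$ and $\Omega_{j-1}$, with $j=0$ for $N=3$ and $j=-2$ for $N=4$. Since
\[
S\frac{f_{j+N}}{f_j}=\frac{\Omega_j}{f_j^2},\qquad
S^\dagger\frac{f_{j+N}}{f_j}=-\frac{\Omega_{j-1}}{f_j^2},
\]
we get $f_{j+N}=\lambda f_j$ with a constant $\lambda\ne0$. Diagonalizing the shift gives
\begin{equation}
f_j=\sum_{z^N=\lambda}c_zz^je_z,\quad e_z=e^{i(zZ^*+Z/z)/2},\label{family}
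\end{equation}
where $Z=x+iy$. If $|\lambda|\ne1$, every $e_ze_{z'}^*$ is a nonconstant exponential. The first form $G$ in Eq.~(\ref{cert3}) or (\ref{cert4}) could then not equal $1$. So $|\lambda|=1$.

The constant terms of the forms with $\mu=0,1,2$ give $\sum|c_z|^2z^\mu=\delta_{\mu0}$, and hence $|c_z|^2=1/N$. For $N=4$, uniformity of $n$ also gives $c_0c_1^*+c_3c_2^*=0$. The remaining freedom is that of $\mathcal G$.

For the linearized statement, the same two identities give $\delta f_{j+N}-\lambda\,\delta f_j=\delta\lambda\,f_j$ with constant $\delta\lambda$. Thus $h$ is a first variation of the family (\ref{family}). After subtracting a rotation, $\delta z=\rho z$ with real $\rho$. The nonoscillating part of a form with $\mu=1$ then acquires the term $-i\rho A(0)Z$. One such form has $A(0)\ne0$, so $\rho=0$. The linearized conditions on the $c_z$ leave only translations and a phase. $\square$

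\medskip
{\it (C) The periodic solution}\hskip 12pt
From now on, constants in $\lesssim$, $O(\cdot)$, and $o(1)$ depend only on $\alpha,\beta,\gamma$, and limits refer to $\eps\to0$. The symbol $|h|_*$ denotes the sum of the moduli of the derivatives of $h$ up to a fixed, sufficiently high order.

Let $\Gamma\subset\mathcal G$ be the stabilizer of $\Psi_0$. Minimize $\langle\cE\rangle$ over fields $\Psi(\br)=\Phi(\kappa\br)$, where $|\kappa-1|\le1/4$ and $\Phi$ is invariant under $\Gamma$ and $\mathcal C$. A minimizer $\Psi_\eps$ exists by the direct method. Its energy $e_\eps$ is at most $\langle\cE(\Psi_0)\rangle=0$. By symmetric criticality \cite{palais}, it solves the full GP equation
\begin{equation}
L\psi=\eps^2\big(2a_0\psi-\partial U/\partial\psi^*\big).\label{gp}
\end{equation}

The wave vectors of $\Phi$ are the $N$ principal ones $\bk_l$ and others of length at least $2$. From $e_\eps\le0$ and $U\ge\alpha n^2$ we obtain $\langle|D\Psi_\eps|^2\rangle=O(\eps^2)$, with $\langle n\rangle$ bounded above and below. Hence $\kappa\to1$, and along subsequences $\Phi\to\rho\Psi_0$ with real $\rho$. The limiting energy is at least $a_0(\rho^2-1)^2$, so we may take $\rho=1$. Equation (\ref{gp}) upgrades this to convergence of all derivatives.

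By Eq.~(\ref{gp}), the nonprincipal harmonics are $O(\eps^2)$, and so are the parts of the principal ones orthogonal to $\zeta(z_l)$. Stationarity in $\kappa$ then gives $\kappa-1=O(\eps^4)$. Therefore
\begin{equation}
|D\Psi_\eps|_*=O(\eps^2),\qquad|R(\Psi_\eps)|_*=o(1).\label{small}
\end{equation}

The orbit $\cM=\mathcal G\Psi_\eps$ is parametrized by the compact manifold $\mathcal G/\Gamma$. Restriction to a disk embeds $\cM_0$ in $L^2$, because its elements are analytic and the four generators act independently on $\Psi_0$. By smooth convergence, $\cM$ is embedded too, with bounds uniform in $\eps$.

Fix a radial Schwartz function $\chi>0$ with $\int\chi=1$ whose Fourier transform is supported in the unit disk. The nonzero wave vectors of phase-invariant quantities built from $\phi\in\cM$ have length at least $\sqrt2\kappa>1$. Averaging such a quantity against $\chi$ therefore gives its exact mean.

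\begin{lemma}\label{flux}
For $\phi\in\cM$, the first variation of $\cE$ is a divergence, $\cE'_\phi[h]=\nabla\cdot\bm\pi_\phi[h]$. The current $\bm\pi$ is $\mathcal G$-covariant, is real-linear in $h$, and obeys
\begin{equation}
|\bm\pi_\phi[h]|\lesssim o(1)|h|_*+|Xh|_*.\label{pibound}
\end{equation}
The coefficients of these two parts have derivatives of the same respective sizes. For every tangent vector $t$ to $\cM$ at $\phi$ and every $\br$,
\begin{equation}
\int\chi(\br'-\br)\,\bm\pi_\phi[t](\br')\,d\br'=0.\label{nocurrent}
\end{equation}
\end{lemma}

{\it Proof.} Take $\phi=\Psi_\eps$ and put $Y=\eps^{-2}\Lambda^\dagger D\phi+T(\phi)$, which is bounded with its derivatives. By Eqs.~(\ref{local}) and (\ref{small}), $\cE'_\phi[h]$ is the sum of three parts:
\begin{itemize}
\item the term $2\,\mathrm{Re}\,Y^\dagger Xh$;
\item the divergence of a bounded linear expression in $Xh$ and its derivatives;
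\item terms in $h$ and its derivatives with coefficients $o(1)$.
\end{itemize}

We claim that $Y\to0$. The GP equation gives $X^\dagger Y\to0$, so any limit of $Y$ has only principal harmonics. By $\mathcal C$, its coefficient at $\bk_0$ is a real multiple of the real null vector $e$ of $X(\bk_0)^T$. Stationarity in $\kappa$ says that this multiple times $e^T\partial_\kappa X(\kappa\bk_0)\zeta(1)$ vanishes at $\kappa=1$. The second factor is nonzero, because $\det X$ has a simple zero there. Rotational symmetry disposes of the other principal harmonics, proving the claim.

Now integrate the small terms by parts. The undifferentiated remainder vanishes by Eq.~(\ref{gp}), which gives Eq.~(\ref{pibound}). Average $\bm\pi$ over the $N$ rotations and transport it with $\mathcal G$ to obtain covariance.

It remains to prove Eq.~(\ref{nocurrent}). For $t=i\phi$ the integral is a vector invariant under rotation by $2\pi/N$, so it vanishes. For translations, put $\sigma_{ab}=\langle\pi_a[\partial_b\phi]\rangle$. The same symmetry allows only a trace and an antisymmetric part.

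For constant matrices $J,J'$ and $h=(J\br)\cdot\nabla\phi+J'\phi$, the current $\pi_a[h]$ is $(J\br)_b\pi_a[\partial_b\phi]$ plus a periodic function. Hence
\[
\int\chi\,\cE'_\phi[h]=-\int\nabla\chi\cdot\bm\pi_\phi[h]=\sigma_{ab}J_{ba}.
\]
For a dilation or a rigid rotation, the left side is a derivative of the mean energy and is zero. Thus $\sigma=0$.

Finally let $t$ generate rotations about $\br$. Since $\sigma=0$, the part of $\bm\pi[t]$ linear in $\br'-\br$ contributes nothing. The periodic part contributes a vector independent of $\br$. Placing $\br$ at a symmetry center shows that it vanishes. $\square$

\medskip
{\it (D) Global minimality}\hskip 12pt
Let $\psi$ minimize $\langle\cE\rangle$ on an arbitrary torus, and extend it periodically. It solves Eq.~(\ref{gp}). We show that its energy is at least $e_\eps$, with equality only if $\psi\in\cM$.

{\it Step 1: pointwise bounds.} Test Eq.~(\ref{gp}) with $w^2\psi$, where $w=e^{-\eps|\br-\br_0|}$. Since $L\ge0$,
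\[
\mathrm{Re}\int w^2\psi^\dagger L\psi\ge-\eps^2\int w^2n .
\]
This gives $2\alpha\int w^2n^2\le(2a_0+1)\int w^2n$, and so $\int w^2n^2\lesssim\eps^{-2}$. Thus $\eps^{1/2}\psi$ is bounded in $L^4$ on unit disks. Its equation has a right side bounded in $L^{4/3}$, and elliptic regularity in two dimensions gives
\begin{equation}
|\psi|_*\lesssim\eps^{-1/2}.\label{sup}
\end{equation}
For $\phi\in\cM$, the difference $\psi-\phi$ therefore solves a linear elliptic system with uniformly smooth coefficients. Its derivatives inside a disk are bounded by its $L^2$ norm on a larger disk.

{\it Step 2: local fitting.} Let $\phi_\br\in\cM$ be a nearest point to $\psi$ in $L^2(B_1(\br))$, where $B_\rho(\br)$ is the disk of radius $\rho$ about $\br$. Choose it measurably and compatibly with the periods. Call the distance $d(\br)$, and put $h_\br=\psi-\phi_\br$. For $\rho=|\br'-\br|$,
\begin{equation}
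|h_\br(\br')|_*^2\lesssim(1+\rho)^3\Big[d(\br)^2+\int_{B_{\rho+2}(\br)}d^2\Big].\label{chain}
\end{equation}
To see this, place disks of radius $1/4$ at spacing at most $1/2$ along the segment from $\br$ to $\br'$. In each, choose a point where $d^2$ is at most its average over that disk. Consecutive fitted crystals differ on a common disk of radius $1/2$ by at most the sum of their distances to $\psi$. At $\br'$ they differ by at most $O(1+\rho)$ times that sum. Adding these differences, and using Step 1 in the last disk, proves Eq.~(\ref{chain}).

Consequently, for any rapidly decreasing weight $w\ge0$,
\begin{equation}
\Big\langle\int w(\br'-\br)|h_\br(\br')|_*^j\,d\br'\Big\rangle\lesssim\langle d^j\rangle,\quad j=2,4.\label{weighted}
\end{equation}
With $\delta R=R(\psi)-R(\phi_\br)$, define
\begin{align*}
\mathcal A&=\eps^{-2}\Big\langle\int\chi(\br'-\br)|Dh_\br|^2d\br'\Big\rangle,\\
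\mathcal B&=\Big\langle\int\chi(\br'-\br)|\delta R|^2d\br'\Big\rangle,\quad
\mathcal D=\langle d^2+d^4\rangle .
\end{align*}

{\it Step 3: every distortion costs energy.} We claim that
\begin{equation}
\mathcal D\lesssim\eps^2\mathcal A+\mathcal B.\label{coercive}
\end{equation}
The first form $G$ in $R$ is $\sum_{j=-2}^2g_j|f_j|^2$. Its weights are $(1,3,4,3,1)/12$ for $N=3$ and $(1,4,6,4,1)/16$ for $N=4$, so it is positive definite. Hence $|h_\br|^4\lesssim|\delta R|^2+|h_\br|^2$, and
\begin{equation}
d^4\lesssim d^2+\int_{B_1(\br)}|\delta R|^2.\label{four}
\end{equation}
Let $H$ be the norm of $h_\br$ in $L^2(B_3(\br))$. For each $\vartheta>0$ and all sufficiently small $\eps$,
\begin{equation}
d^2\le C_\vartheta\int_{B_2(\br)}(|Dh_\br|^2+|\delta R|^2)+\vartheta H^2.\label{compact}
\end{equation}
Otherwise there is a violating sequence with $\eps\to0$ and $C_\vartheta\to\infty$, which we translate to $\br=0$. Equation (\ref{four}) bounds $d$ along it, and $H\le d/\sqrt\vartheta$. By Step 1, a subsequence of $h_0/H$ converges smoothly on $B_2$.

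If $H$ has a positive limit, the limit of $\psi$ obeys $D\psi=0$ and $R=0$. Lemma~\ref{rigid} then gives $d\to0$, contradicting $d^2>\vartheta H^2$. If $H\to0$, the limit of $h_0/H$ solves the linearized equations, so it is tangent to $\cM_0$. It is also orthogonal to the tangent space in $L^2(B_1)$, because $\phi_0$ is a nearest point. Hence it vanishes on $B_1$, although its norm there is at least $\sqrt\vartheta$.

This proves Eq.~(\ref{compact}). Since $\langle H^2\rangle\lesssim\langle d^2\rangle$, averaging with a small fixed $\vartheta$ and using Eq.~(\ref{four}) proves Eq.~(\ref{coercive}).

{\it Step 4: expansion.} Write $\phi=\phi_\br$, $h=h_\br$, and $\delta T=T(\psi)-T(\phi)$. Exactly,
\begin{multline*}
\cE(\psi)-\cE(\phi)-\cE'_\phi[h]=\eps^{-2}|Dh|^2+|\delta R|^2\\
+2\,\mathrm{Re}\big[\delta T^\dagger Xh+(\delta T-T'h)^\dagger X\phi\\
+R(\phi)^\dagger(\delta R-R'h)\big].
\end{multline*}
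Because $|Xh|\lesssim|Dh|$, the contribution of $\delta T^\dagger Xh$ is bounded by $\eps^{-2}|Dh|^2/2+O(\eps^2)(|h|_*^2+|h|_*^6)$. Equation (\ref{sup}) gives $\eps^2|h|_*^6\lesssim\eps|h|_*^4$. The last two terms are $o(1)(|h|_*^2+|h|_*^4)$ by Eq.~(\ref{small}). Integrating against $\chi$ and averaging over $\br$, we find
\begin{equation}
\langle\cE(\psi)\rangle-e_\eps\ge\tfrac12\mathcal A+\mathcal B-o(1)\mathcal D+\langle I\rangle,\label{expand}
\end{equation}
where $I(\br)=\int\chi(\br'-\br)\cE'_{\phi_\br}[h_\br]\,d\br'$.

{\it Step 5: the linear term.} Define
\begin{align*}
\mathbf J(\br)&=\int\chi(\br'-\br)\bm\pi_{\phi_\br}[h_\br]\,d\br',\\
V(\br)&=\int w(\br'-\br)\big(o(1)|h_\br|_*+|Xh_\br|_*\big)d\br',
\end{align*}
with a suitable rapidly decreasing $w$. Lemma~\ref{flux} gives $|I|+|\mathbf J|\lesssim V$.

Let $b(\br)$ be the $H^1(B_1(\br))$ norm of $h_\br$. Then $d+|\nabla d|\lesssim b$ and $\langle b^2\rangle\lesssim\langle d^2\rangle$. Where $d$ is less than a small constant $d_0$, the nearest-point projection is smooth with uniform bounds. It returns the same crystal at every $\br$ when applied to a crystal. Comparing its derivatives for $\psi$ and for $\phi_\br$ therefore shows that $\partial_\br\phi_\br$ is a tangent vector of size $O(b)$.

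Now differentiate $\mathbf J$ in this region. The derivative of $\chi$ gives $I$. The derivative of $h_\br$ gives zero, by Eq.~(\ref{nocurrent}). The derivative of the coefficients of $\bm\pi$ gives $O(bV)$. Thus $|\nabla\cdot\mathbf J-I|\lesssim bV$ there.

Choose a cutoff $\omega(d)$ equal to $1$ for $d\le d_0/4$ and to $0$ for $d\ge d_0/2$. Then $1-\omega$ and $|\nabla\omega|$ are $O(b)$, and
\[
\langle I\rangle=\langle(1-\omega)I+\omega(I-\nabla\cdot\mathbf J)-\nabla\omega\cdot\mathbf J\rangle .
\]
It follows that $|\langle I\rangle|\lesssim\langle bV\rangle$.

To bound $V$, split its integral at a large radius. The exterior contributes an arbitrarily small multiple of $\langle d^2\rangle$ to $\langle V^2\rangle$, by Eq.~(\ref{chain}). In the interior, interpolate the derivatives of $Xh_\br$ between higher derivatives and the $L^2$ norm. For any $\vartheta>0$ this gives
\[
\langle V^2\rangle\le(\vartheta+o(1))\langle d^2\rangle+C_\vartheta\eps^2\mathcal A .
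\]
By the Cauchy-Schwarz inequality, $|\langle I\rangle|\le o(1)(\mathcal D+\mathcal A)$.

Combining this with Eqs.~(\ref{coercive}) and (\ref{expand}), we obtain for all sufficiently small $\eps$
\begin{equation}
\langle\cE(\psi)\rangle-e_\eps\ge c_*\langle d^2+d^4\rangle,\label{main}
\end{equation}
with $c_*>0$ independent of $\eps$ and of the torus. If the left side vanishes, Eq.~(\ref{chain}) gives $\psi\in\cM$.

The physical field $\eps\Psi_\eps$ is therefore the unique ground state, up to $\mathcal G$, at the density $\bar n(\eps)=\eps^2\langle|\Psi_\eps|^2\rangle$. Compactness of the minimizers in (C) and this uniqueness make $\bar n(\eps)$ continuous. Since $\bar n(\eps)/\eps^2\to1$, every small density occurs. Theorem~\ref{t1} is proved. $\square$

\medskip
{\it (E) Asymmetric coupling}\hskip 12pt
We now allow all positive $\alpha,\beta,\gamma$ and all densities. Put
\[
g=\min(4\beta,\gamma),\quad s=\min(1,4g\bar n),\quad\tau=2-\frac{s}{2g\bar n}.
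\]
Define, as an infimum over unit spinors $\xi$,
\begin{equation}
\eta_c^2(s)=\inf_\xi\frac{\mathrm{Var}_\xi F_x+(1-s)(4-\langle F_x^2\rangle_\xi)}{\langle F_y\rangle_\xi^2}.\label{etac}
\end{equation}
Consider the helices $\psi=\sqrt{\bar n}\,e^{-ixF_x/2}\xi$. In the eigenbasis of $F_x$, take for $\gamma\ge4\beta$
\begin{equation}
\xi=\sqrt{1-\tau/3}\,|2\rangle+\sqrt{\tau/3}\,|{-1}\rangle,\label{h1}
\end{equation}
and for $\gamma\le4\beta$
\begin{equation}
\xi=\sqrt{(4-\tau)/8}\,\big(|2\rangle+|{-2}\rangle\big)+\tfrac i2\sqrt\tau\,|0\rangle.\label{h2}
\end{equation}
These spinors are known from uniform condensates with a negative quadratic Zeeman shift \cite{saito,review}, to which the case $\eta=0$ reduces by a spin rotation.

\begin{theorem}\label{t2}
(i) We have $1-11s/12\le\eta_c^2(s)\le1-3s/4$, and $\eta_c^2(1)=1/12$.

(ii) If $|\eta|\le\eta_c(s)$, and in particular if $|\eta|\le1/\sqrt{12}$, the helix (\ref{h1}) or (\ref{h2}) is a ground state. Its energy is
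\[
E_h=\alpha\bar n^2+s\bar n/2-s^2/(16g).
\]
If $|\eta|<\eta_c(s)$, every ground state is a helix.

(iii) Let $\gamma=4\beta$ and $4\gamma\bar n\le1$. If $|\eta|>\eta_c(s)$, no field independent of $y$ is a ground state. The transition is continuous: in every state with $E\le E_h$, the mean density outside the components $F_x=\pm2$ is at most $\delta/(3g)$, where $\delta=s(\eta^2-\eta_c^2)/(1-\eta_c^2)$.
\end{theorem}

{\it Proof.} (i) The function $\eta_c^2(s)$ is concave, being an infimum of affine functions, and $\eta_c^2(0)=1$. The state $F_y=2$ gives the upper bound. It remains to find $\eta_c^2(1)$, which is the known limit on spin squeezing \cite{sorensen,fadel}. We include a short proof.

Let $t_1,\dots,t_4$ be the products $|\xi_M\xi_{M+1}|$ in the $F_x$ basis. Then $|\langle F_y\rangle_\xi|\le\sqrt6\sum t_i$, and
\[
\Big(\sum t_i\Big)^2\le2\sum t_i^2+4(t_1t_3+t_2t_4)\le2\,\mathrm{Var}_\xi F_x .
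\]
The last step uses the arithmetic-geometric mean inequality and $\mathrm{Var}_\xi F_x=\sum_{M<M'}(M-M')^2|\xi_M\xi_{M'}|^2$. The ratio $1/12$ is approached by $|0\rangle$ with small equal admixtures of $|{\pm1}\rangle$, phased to give a spin along $y$.

(ii) Introduce the traceless tensor
\[
Q_{ab}=\psi^\dagger\big[(F_aF_b+F_bF_a)/2-2\delta_{ab}\big]\psi .
\]
Every spin-rotation-invariant quartic form is a combination of $n^2$, $|\mathbf F|^2$, and $|\Theta|^2$. Evaluating on ferromagnetic, polar, and cyclic spinors gives $\mathrm{tr}\,Q^2=\frac32(|\mathbf F|^2+4|\Theta|^2)$. Since $Q_{xx}^2\le\frac23\mathrm{tr}\,Q^2$,
\[
\mathcal R=\beta|\mathbf F|^2+\gamma|\Theta|^2-gQ_{xx}^2/4\ge0 .
\]
Completing squares yields
\begin{multline}
E-E_h=\big\langle\psi^\dagger L_s\psi+\alpha(n-\bar n)^2\\
+\tfrac g4\big(Q_{xx}-\tfrac{s}{2g}\big)^2+\mathcal R\big\rangle,\label{squares}
\end{multline}
where
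\[
L_s=(k_x+\tfrac12F_x)^2+k_y^2+\eta k_yF_y+(1-s)(1-\tfrac14F_x^2).
\]
Minimizing $\xi^\dagger L_s(\bk)\xi$ over $\bk$ shows that $L_s\ge0$ exactly when $|\eta|\le\eta_c(s)$. All four terms in Eq.~(\ref{squares}) vanish for the stated helices.

For $|\eta|<\eta_c$, $L_s$ is a convex combination of its values at $\eta=0$ and at $\pm\eta_c$, with positive weight on the former. Its zero modes therefore have $k_y=0$ and $k_x=-F_x/2$. Hence every ground state is a helix.

(iii) Here $\tau=0$. Let $\phi_1$ be the stripe (\ref{h2}), normalized to unit density. It is invariant under time reversal. For $|\eta|>\eta_c$, $L_s$ has an eigenvalue $-\lambda<0$ at some $\bk$ with $k_y\ne0$. Adding this wave to its time reverse gives an invariant eigenfunction $\phi_2$ of unit mean density. Take
\[
\psi=\sqrt{\bar n}\,\big(\sqrt{1-t}\,\phi_1+i\sqrt t\,\phi_2\big).
\]
Since $n$ and $Q$ are even under time reversal, they contain no cross terms and change by $O(t)$. For $\gamma=4\beta$, the last two terms in Eq.~(\ref{squares}) add up to $\frac\gamma6\mathrm{tr}(Q-Q_0)^2$, where $Q_0=\bar n\,\mathrm{diag}(2,-1,-1)$ is the value in the stripe. Thus $E-E_h=-\lambda\bar nt+O(t^2)$, which is negative for small $t$. Fields independent of $y$ do not feel $\eta$, so they have $E\ge E_h$.

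Finally, concavity gives $\eta_c(s-\delta)\ge|\eta|$, so $L_s\ge-\delta(4-F_x^2)/4$. With $\mathcal N=\langle\psi^\dagger(4-F_x^2)\psi\rangle$, Eq.~(\ref{squares}) implies
\[
E-E_h\ge(g\mathcal N^2-\delta\mathcal N)/4 .
\]
Hence $E\le E_h$ forces $\mathcal N\le\delta/g$. The density outside $F_x=\pm2$ is at most $\mathcal N/3$. $\square$

Taking $s=1$ in (iii) shows that the constant $1/\sqrt{12}$ in (ii) cannot be increased.

Theorem~\ref{t2} also changes the picture in Ref.~\cite{xu} of where the lattices end. For $\gamma>4\beta$, $s<1$, and $|\eta|<\eta_c$, only the components $F_x=\pm2$ can be occupied, and $\mathcal R=0$ forces $\Theta=0$. The ground state is then a single plane wave. In the uniform system, the square lattice of Theorem~\ref{t1} thus ends in a state without stripes. For $4g\bar n>1$, we have $\tau>0$, and the ground state occupies higher bands as well as the band minima.

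\section{Conclusion}

We have shown that the triangular and square patterns of a spin-2 Rashba condensate are perfect crystals that uniquely minimize the full GP energy. This holds for all sufficiently small densities in regions (\ref{T}) and (\ref{S}), against competitors of arbitrary size and structure. For $|v_y/v_x|\le1/\sqrt{12}$, explicit helices are ground states for every cyclic interaction and every density, and no larger constant has this property. For $\gamma=4\beta$ and $4\gamma\bar n\le1$, the stripe gives way continuously at the anisotropy (\ref{etac}).

These results concern mean-field theory without a trap. The density $n_*$ comes from a compactness argument and is not estimated. Regions (\ref{T}) and (\ref{S}) are sufficient conditions and are not claimed to be phase boundaries. The structure of the ground state for $\eta_c<|\eta|<1$ is not determined here.

\end{document}
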